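\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf \Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\detk}{{\det}_k}
\newcommand{\e}{\epsilon}
\newcommand{\Sec}[1]{\par\vskip .3in\noindent{\large #1}\par\nobreak\medskip}
\newcommand{\St}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[OPERATORS WHICH ARE NOT SINGLE-VALUED]
{NATURAL ELLIPTIC OPERATORS\\ WHICH ARE NOT SINGLE-VALUED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and Lawson asked whether a viscosity solution of
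$$
f(D^2u)\ =\ \psi(x)
$$
determines the function $\psi$ when $f$ is a tame elliptic operator. We show that it need not, even for the natural operators on the branches of the Monge-Amp\`ere equation. If $\lambda_1\le\cdots\le\lambda_n$ are the eigenvalues of the real, complex or quaternionic Hessian and $4\le k\le n-3$, then a single continuous function solves $\lambda_k\cdots\lambda_n=\psi$ for every continuous $\psi$ with $0\le\psi\le1$.

In each dimension $n\ge4$ the same thing happens for a real analytic, strictly elliptic, tame operator. For $n\ge6$, and for $n=3$ if variable coefficients are allowed, there are examples whose gradient has any prescribed modulus of continuity weaker than Lipschitz. This regularity is sharp.

We also prove that in two dimensions every operator $f(x,D^2u)$ is single-valued.
\end{abstract}

\maketitle

\centerline{\bf Table of Contents}
\medskip

\hskip .5in 1. Preliminary Discussion

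\hskip .5in 2. Statement of the Main Results

\hskip .5in 3. Flattening a Strict Subsolution

\hskip .5in 4. Proof of the Main Theorem

\hskip .5in 5. Examples Which Are Almost $C^{1,1}$

\hskip .5in 6. Single-Valuedness in the Plane

\hskip .5in 7. Applications and Historical Remarks

\hskip .5in 8. Two Remaining Questions
\smallskip

\hskip .5in Appendix A. Separation by Real Analytic Operators

\Sec{1. Preliminary Discussion.}

The purpose of this paper is to show that a viscosity solution of
\begin{equation*}
f(D^2u)\ =\ \psi(x) \tag{1.1}
\end{equation*}
need not determine the inhomogeneous term $\psi$. This occurs for constant coefficient operators which are given by simple formulas, and for which the Dirichlet problem is uniquely solvable.

In [11] Harvey and Lawson established existence and uniqueness for (1.1), with $\psi$ continuous, under a quantitative form of ellipticity which they call {\sl tameness} (see also Cirant and Payne [4]). In \S8 of that paper they posed two questions. The first, on comparison without tameness, has been answered negatively by Brustad [3] (see also [2]). The second, Question B, asks whether a tame operator is {\sl single-valued}: if $u$ solves (1.1) for both $\psi_1$ and $\psi_2$, must $\psi_1=\psi_2$? They restate it as Question B$'$: can two subequations ${\bf H}\subset\Int\bF$ have a harmonic in common?

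The corresponding problem for first order equations is raised in [5, Remark 2.5], and a counterexample to it was found very recently by Tran and Yu [15]. Their operator does not involve the Hessian and is not tame, so it does not decide Question B. The history is discussed further in \S7.

Here we answer Question B, negatively in all dimensions $n\ge4$ and affirmatively for $n\le2$. In dimension three we give a counterexample with variable coefficients, but we do not settle the constant coefficient case. Three examples will indicate what is proved.

\St{Example 1.1. (Branches of the Monge-Amp\`ere Equation)}
Let $\lambda_1(A)\le\cdots\le\lambda_n(A)$ be the eigenvalues of a symmetric matrix $A$. On the $k^{\rm th}$ branch $\bL_k\equiv\{\lambda_k\ge0\}$ one has the tame operator
\begin{equation*}
\detk(A)\ \equiv\ \lambda_k(A)\cdots\lambda_n(A), \tag{1.2}
\end{equation*}
and there are complex and quaternionic analogues [11, Examples 6.1--6.3]. Suppose $4\le k\le n-3$. We shall find continuous boundary values on a ball for which the solution of the Dirichlet problem for $\detk(D^2u)=\psi$ {\sl is the same function for all $\psi$ with $0\le\psi\le1$}. In particular, this function is harmonic both for $\bL_k$ and for the subequation $\{\detk\ge1\}\subset\Int\bL_k$.

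\St{Example 1.2. (An Equation in Four Variables)}
With $t^+\equiv\max\{t,0\}$, the tame equation
$$
u_{44}+u_{44}^+\left(u_{11}^++u_{22}^++u_{33}^+\right)\ =\ \psi
$$
has one continuous solution in common for all $0\le\psi\le1$.

\St{Example 1.3. (Differentiable Solutions)}
There are a real analytic, strictly elliptic, tame operator $f$ on $\R^6$ and an entire function $u$, locally $C^{1,\alpha}$ for every $\alpha<1$, such that $u$ solves both $f(D^2u)=0$ and $f(D^2u)=1$.

\medskip
The first two examples come from one construction, which we now outline. Write $\R^n=\R^3_x\times\R^m_z$. We produce a continuous function $u(x,z)$ which is {\sl affine} in $z$, although every test function touching it from above is {\sl strictly convex} in $z$ at the point of contact. The lower bound for this convexity deteriorates as the $x$-derivatives of second order of the test function become large, but it does so as slowly as we please.

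We start with a multiple of $|z|^2$ and flatten it in infinitely many steps. At each step the function is cut, in the $z$-variables, into two sides. Each side is then flattened by an amount which oscillates rapidly in $x$. The oscillation creates large second derivatives in $x$, and these pay for the lost convexity. However, a periodic oscillation has ridges on which nothing is gained, and there the function must be left alone. So each side needs its own network of ridges, running in all three coordinate directions. The point is that in $\R^3$ the edges of the cubic lattice and those of its dual are disjoint. Hence at every $x$ at least one side is flattened.

This step is carried out in \S3, and the Main Theorem follows in \S4. Example 1.3 requires a different construction, given in \S5. The two-dimensional theorem, proved in \S6, rests on a count of saddle points.

\Sec{2. Statement of the Main Results.}

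We write $\Sym(\R^n)$ for the symmetric matrices, $|A|$ for the operator norm, and $\cP\equiv\{A\ge0\}$.

\St{Definition 2.1}
Let $u$ be continuous on an open set $\Omega\subset\R^n$. A matrix $A$ is an {\bf upper Hessian} of $u$ at $x$ if $A=D^2\varphi(x)$ for a $C^2$ function $\varphi$ such that $u-\varphi$ has a local maximum at $x$. {\bf Lower Hessians} are defined using local minima.

\medskip
By touching with steep paraboloids one sees that both kinds occur in every ball. We shall also use the following standard fact, which is proved by making the local maximum strict. If $C^2$ functions $u_j$ converge locally uniformly to $u$, and $A$ is an upper Hessian of $u$ at $x$, then for large $j$
\begin{equation*}
D^2u_j(x_j)\ \le\ A_j\qquad\text{for some}\quad x_j\to x,\ \ A_j\to A. \tag{2.1}
\end{equation*}
The same holds for lower Hessians, with the inequality reversed.

The next two definitions are the pure second-order case of those in [11].

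\St{Definition 2.2}
A {\bf subequation} is a non-empty closed set $\bF\subset\Sym(\R^n)$ with $\bF+\cP\subset\bF$. An {\bf operator} on $\bF$ is a function $f\in C(\bF)$ with $f(A+P)\ge f(A)$ for $P\in\cP$. When $\bF\ne\Sym(\R^n)$ we always require {\bf compatibility}, that is, $\partial\bF=\{f=c_0\}$ for some constant $c_0$. The operator is {\bf tame} if
$$
\inf_{A\in\bF}\ \{f(A+tI)-f(A)\}\ >\ 0\qquad\text{for each } t>0 .
$$

\St{Definition 2.3}
A function $\psi\in C(\Omega)$ is {\bf admissible} if its values lie in $f(\bF)$. A function $u\in C(\Omega)$ {\bf solves} $f(D^2u)=\psi$ if at each $x\in\Omega$

(i) every upper Hessian $A$ satisfies $A\in\bF$ and $f(A)\ge\psi(x)$, and

(ii) every lower Hessian $B$ satisfies $B\notin\Int\bF$ or $f(B)\le\psi(x)$.

\noindent
The operator is {\bf single-valued} if no function, on any open set, solves the equation for two different admissible $\psi$.

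\medskip
When $\bF=\Sym(\R^n)$ this is the usual notion of viscosity solution, and in that case we use the same language for continuous operators $f(x,A)$ with variable coefficients.

\St{Definition 2.4}
An operator defined on all of $\Sym(\R^n)$, possibly depending on $x$, will be called {\bf regular} if it is real analytic, its derivative $D_Af$ is everywhere positive definite, and $f(x,A+tI)\ge f(x,A)+t$ for $t\ge0$. In particular, it is tame.

\St{THEOREM 2.5. (The Main Theorem)}
{\sl

{\rm (a)} Let $\KK=\R,\mathbb C$ or $\mathbb H$, let $4\le k\le n-3$, and let $\Omega\subset\KK^n$ be a bounded domain. There exists $u\in C(\overline\Omega)$ which solves
$$
\detk(D^2u)\ =\ \psi\qquad\text{for every $\psi\in C(\Omega)$ with $0\le\psi\le1$},
$$
where $\detk$ is the operator {\rm (1.2)} on $\bL_k$, formed from the eigenvalues of the $\KK$-hermitian part of the Hessian.

{\rm (b)} For each $n\ge4$ there is a regular constant coefficient operator $f$ on $\R^n$ with the following property. For each bounded domain $\Omega$ there exists $u\in C(\overline\Omega)$ which solves
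$$
f(D^2u)\ =\ \psi\qquad\text{for every $\psi\in C(\Omega)$ with $|\psi|\le1$}.
$$
If $n\ge7$, then $f$ can be taken to be ${\rm O}(n)$-invariant.}

\medskip
Both parts are consequences of the next result. For a matrix $A$ on $\R^3_x\times\R^m_z$ we denote the diagonal blocks by $A_{xx}$ and $A_{zz}$.

\St{THEOREM 2.6}
{\sl Let $m\ge1$, and let $\gamma:\R\to(0,\infty)$ be continuous and non-increasing, with $\gamma(t)\to0$ as $t\to+\infty$. There is a continuous function $u(x,z)$ on $\R^3\times[-1,1]^m$, periodic in $x$ and affine in $z$, all of whose upper Hessians at interior points satisfy}
\begin{equation*}
A_{zz}\ \ge\ \gamma\Bigl(\max_{i\le3}A_{ii}\Bigr)\,I. \tag{2.2}
\end{equation*}

A solution determines $\psi$ at each point where it is twice differentiable (see Lemma 6.1). So no counterexample is $C^{1,1}$. Anything less is possible. Fix a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with
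$$
\omega(t)/t\ \to\ \infty\qquad\text{as } t\to0,
$$
and let $C^{1,\omega}$ denote the $C^1$ functions which locally satisfy $|Du(x)-Du(x')|\le C\omega(|x-x'|)$. For $\omega(t)=t\log(2+1/t)$ such functions are locally $C^{1,\alpha}$ for all $\alpha<1$. Set $\T^3\equiv\R^3/\Z^3$.

\St{THEOREM 2.7}
{\sl

{\rm (a)} There are a regular operator $f(x,A)$ on $\T^3$ and a function $w\in C^{1,\omega}(\T^3)$ which solves $f(x,D^2w)=\psi$ for every continuous $\psi$ with $|\psi|\le1$.

{\rm (b)} For each $n\ge6$ there are a regular constant coefficient operator $f$ and a function $u\in C^{1,\omega}(\R^n)$ which solves $f(D^2u)=\psi$ for every continuous $\psi$ with $|\psi|\le1$.}

\medskip
The dimension in Part (a) cannot be lowered.

\St{THEOREM 2.8}
{\sl If $n\le2$, then every operator on every subequation, tame or not, is single-valued. So is every continuous operator $f(x,A)$ with variable coefficients.}

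\Sec{3. Flattening a Strict Subsolution.}

Fix $m$ and $\gamma$ as in Theorem 2.6, and set $K\equiv\T^3\times[-1,1]^m$. A subscript $i\in\{1,2,3\}$ on $U$, $V$, $\Delta$, $h$ or $q$ denotes a derivative in the $i^{\rm th}$ variable, and $\partial_\nu\equiv\partial/\partial z_\nu$.

\St{Definition 3.1}
A function $U$, of class $C^2$ near $K$, is {\bf strict} if
$$
D^2_zU\ >\ \gamma\Bigl(\max_iU_{ii}\Bigr)\,I\qquad\text{on } K.
$$
Its failure to be affine in $z$ is measured by the positive numbers
$$
o_\nu(U)\ \equiv\ \max_{x\in\T^3}\ \osc_{[-1,1]^m}\partial_\nu U(x,\cdot)
\qquad\text{and}\qquad
o(U)\ \equiv\ \sum_{\nu=1}^m o_\nu(U).
$$

\St{Proposition 3.2. (Flattening)}
{\sl There is a constant $\theta<1$, depending only on $m$, such that for each strict $U$ there exists a strict $V$ with}
$$
o(V)\ \le\ \theta\,o(U)\qquad\text{and}\qquad \max_K|V-U|\ \le\ o(U).
$$

The proof uses three lemmas. The first provides the periodic profile, which vanishes on a thickening of the edges of a cubic lattice. Set $J\equiv(-\frac13,\frac13)+\Z$.

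\St{Lemma 3.3}
{\sl There is a $\Z^3$-periodic $C^2$ function $q:\R^3\to[0,\frac14]$ with the following properties.

{\rm (a)} If at least two coordinates of $y$ lie in $J$, then $q(y)>0$.

{\rm (b)} If no coordinate of $y$ lies in $J$, then $q$, $Dq$ and $D^2q$ vanish at $y$.

{\rm (c)} If some coordinate of $y$ lies in $J$, there is an index $i$ with $y_i\in J$ and}
$$
-q_{ii}(y)\ \ge\ \max\{\,|q_i(y)|,\ q(y)^2\,\}.
$$

\pf
Let $s$ be the $1$-periodic function equal to $(\frac19-\tau^2)^+$ for $|\tau|\le\frac12$. Then $s^3$ is $C^2$ and $\{s>0\}=J$. Put $t_i\equiv s(y_i)^3$, $\sigma\equiv t_1+t_2+t_3$, and
$$
q\ \equiv\ \frac{t_1t_2+t_2t_3+t_3t_1}{\sigma},
$$
with $q=0$ where $\sigma=0$. Then $0\le q\le\sigma\le\frac14$, and (a) is clear. Let $S\equiv\max_is(y_i)$. On $\{\sigma>0\}$ the function $q$ is $C^2$. Since it is homogeneous of degree one in $t$, we have $q=O(S^3)$, $Dq=O(S^2)$ and $D^2q=O(S)$ there. As $S$ is Lipschitz and vanishes on $\{\sigma=0\}$, it follows that $q$ is $C^2$ everywhere and that (b) holds.

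For (c) choose $i$ with $t_i$ largest, say $i=1$. Write $s=s(y_1)>0$ and $a\equiv t_2+t_3$, so that $\sigma\le3s^3$. Then
$$
q\ =\ a-\frac{a^2-t_2t_3}{\sigma}\ \le\ a
\qquad\text{and}\qquad
\rho\ \equiv\ \frac{\partial q}{\partial t_1}\ =\ \frac{a^2-t_2t_3}{\sigma^2}\ \ge\ \frac{a^2}{12s^6}.
$$
Since $|s'|\le\frac23$ and $s''=-2$, we have $|q_1|=3\rho s^2|s'|\le2\rho s^2$ and
$$
q_{11}\ =\ \rho\Bigl(6s(s')^2-6s^2-\frac{18s^4(s')^2}{\sigma}\Bigr)\ \le\ -6\rho s^2 .
$$
Finally, $6\rho s^2\ge a^2/(2s^4)\ge a^2\ge q^2$.\fin

Set $q^+(y)\equiv q(y)$ and $q^-(y)\equiv q(y+(\frac12,\frac12,\frac12))$. The sets $J$ and $J+\frac12$ cover $\R$, so one of them contains two of the three coordinates of any given $y$. By (a) and periodicity there is an absolute constant $q_0>0$ with
\begin{equation*}
q_0\ \le\ q^++q^-\ \le\ \tfrac12\qquad\text{on }\R^3. \tag{3.1}
\end{equation*}
This is where three $x$-variables are needed.

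The second lemma cuts $U$ into two sides.

\St{Lemma 3.4}
{\sl Let $U$ be strict, and fix an index $\nu$ and $\delta>0$. There are functions $\widetilde U,\Delta^+,\Delta^-$, smooth near $K$, with the following properties on $K$.

{\rm (a)} $\widetilde U$ is strict, $|\widetilde U-U|\le\delta$, and $0\le\Delta^\pm\le o_\nu(U)+\delta$.

{\rm (b)} The sets $\{\Delta^\pm>0\}$ have disjoint closures, and for some constant $C$,
$$
|D\Delta^\pm|\ \le\ C(\Delta^\pm)^{3/4}\qquad\text{and}\qquad|D^2\Delta^\pm|\ \le\ C(\Delta^\pm)^{1/2}.
$$

{\rm (c)} The functions $v^\pm\equiv\widetilde U-\Delta^\pm$ are convex in $z$.

{\rm (d)} For every index $\ell$, the numbers $o_\ell(\widetilde U)$ and $o_\ell(v^\pm)$ are at most $o_\ell(U)+\delta$. Moreover, $o_\nu(v^\pm)\le\frac23o_\nu(U)+\delta$.}

\pf
Choose $1<a<\frac32$ so close to $1$ that, with $Q\equiv[-a,a]^m$, the function $U$ is $C^2$ and convex in $z$ on $\T^3\times Q$, and the oscillations $o_\ell'$ computed over $Q$ are at most $o_\ell(U)+\delta$. Let $g_\ell(x)$ be the midpoint of the range of $\partial_\ell U(x,\cdot)$ on $Q$. Then $W\equiv U-\langle g(x),z\rangle$ and $D_zW$ are continuous, and $|\partial_\ell W|\le\frac12o_\ell'$. With $c\equiv\frac16o_\nu'>0$ define
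$$
W^\pm(x,z)\ \equiv\ \min\{\,W(x,z\mp te_\nu)+ct\ :\ t\ge0,\ \ z\mp te_\nu\in Q\,\}.
$$
These functions are continuous. They are convex in $z$, since they arise by minimizing a jointly convex function of $(z,t)$ over a convex set. For $\ell\ne\nu$ they are $\frac12o'_\ell$-Lipschitz in $z_\ell$, being minima of such functions. By convexity of $W$ in the variable $z_\nu$,
$$
W-W^+=\int_{-a}^{z_\nu}\max\{\partial_\nu W-c,\,0\},
\qquad
W-W^-=\int_{z_\nu}^{a}\max\{-\partial_\nu W-c,\,0\}.
$$
Hence each of $\partial_\nu W^\pm$ takes values in a fixed interval of length $\frac23o_\nu'$, and $0\le W-W^\pm\le o_\nu'$. Since $\partial_\nu W$ increases with $z_\nu$, the functions $W-W^\pm$ are supported in the disjoint compact sets $\{\pm\partial_\nu W\ge c\}$.

Now let $\rho$ be a mollifier in $(x,z)$, with small support, which is the fourth power of a non-negative smooth function. Set
$$
\widetilde U\ \equiv\ U*\rho\qquad\text{and}\qquad\Delta^\pm\ \equiv\ (W-W^\pm)*\rho .
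$$
Strictness is an open condition in $C^2$, so (a) and the first part of (b) hold if the support is small enough. We have $|D\rho|\le C\rho^{3/4}$ and $|D^2\rho|\le C\rho^{1/2}$, so H\"older's inequality gives the rest of (b). Finally, $v^\pm=(W^\pm+\langle g,z\rangle)*\rho$, and (c) and (d) follow by averaging.\fin

The third lemma is the main point.

\St{Lemma 3.5}
{\sl With $\widetilde U$, $\Delta^\pm$ and $\delta$ as in Lemma 3.4, there are an integer $N\ge1$ and a smooth function $h$, with $|h|+|D_zh|\le\delta$ on $K$, such that
$$
V\ \equiv\ \widetilde U-q^+(Nx)\,\Delta^+-q^-(Nx)\,\Delta^-+h
$$
is strict.}

\pf
In this proof we write $U$ for $\widetilde U$.

\smallskip\noindent
{\bf Step 1 (The Correction $h$).}
Define continuous functions on $K$ by
$$
m_i\ \equiv\ \lambda_{\min}(D^2_zU)-\gamma(U_{ii}),\qquad i=1,2,3.
$$
By strictness there exists $\tau>0$ with $\max_im_i\ge2\tau$ on $K$. Choose smooth functions $\chi_i$ with $\chi_i=1$ on $\{m_i\le\tau\}$ and $\chi_i=0$ near $\{m_i\ge2\tau\}$. Choose smooth functions $\zeta^\pm$ with disjoint supports such that $\zeta^\pm=1$ on $K\cap\{\Delta^\pm>0\}$. Then $\chi_i^\pm\equiv(\zeta^\pm\chi_i)^2$ satisfies $|D\chi^\pm_i|\le C(\chi_i^\pm)^{1/2}$ on $K$. Let $b^+$ be a smooth $1$-periodic function with $(b^+)''=1$ on $J$, and put $b^-\equiv b^+(\cdot+\frac12)$. For $0<\eta<1$ set
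$$
h\ \equiv\ \eta\sum_{i=1}^3\left\{\chi_i^+\,b^+(Nx_i)+\chi_i^-\,b^-(Nx_i)\right\}.
$$
Below, $C$ denotes constants independent of $\eta$, of $N$ and of the point of $K$. We have $|h|+|D_zh|+|D_z^2h|\le C\eta$.

\smallskip\noindent
{\bf Step 2 (Two Sufficient Conditions).}
Note that
\begin{equation*}
V-h\ =\ (1-q^+-q^-)\,U+q^+v^++q^-v^-, \tag{3.2}
\end{equation*}
where the coefficients, evaluated at $Nx$, do not depend on $z$. Let $\lambda>0$ be the minimum of $\lambda_{\min}(D^2_zU)$ on $K$. By (3.1) and the convexity of $v^\pm$, we have $D_z^2V\ge\frac14\lambda I$ once $\eta$ is small. Choose $R$ with $\gamma(R)<\frac14\lambda$. Then $V$ satisfies the strict inequality of Definition 3.1 at any point where, for some $i$,
\begin{equation*}
V_{ii}\ \ge\ R. \tag{3.3}
\end{equation*}
Since $\gamma$ is monotone, and uniformly continuous on bounded sets, there also exists $\e_0>0$ such that this inequality holds at any point where, for some $i$,
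\begin{equation*}
m_i\ \ge\ \tau,\qquad V_{ii}\ \ge\ U_{ii}-\e_0,\qquad D^2_zV\ \ge\ D^2_zU-\e_0I. \tag{3.4}
\end{equation*}

\smallskip\noindent
{\bf Step 3 (One of Them Holds).}
Fix a point of $K$. It lies outside the support of $\zeta^-$ or of $\zeta^+$, and by symmetry we may assume the former. By Lemma 3.4(b), all the terms of $V$ with superscript ``$-$'' vanish at this point, together with their first and second derivatives. Write $y=Nx$ and $\Delta=\Delta^+$.

Suppose first that $\Delta=0$ at the point, or that no coordinate of $y$ lies in $J$. Then $q(Nx)\Delta$ also vanishes to second order there. Choose $i$ with $m_i\ge2\tau$. Near the point $\chi_i=0$, so no term of $h$ oscillates in $x_i$, and $|h_{ii}|\le C\eta$. Thus (3.4) holds if $\eta$ is small.

In the remaining case $\zeta^+=1$ at the point, and we take $i$ from Lemma 3.3(c). Set
$$
\kappa\ \equiv\ -q_{ii}(y)\qquad\text{and}\qquad E\ \equiv\ \kappa\Delta,
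$$
so that $0\le\kappa,E\le C$. Lemmas 3.3(c) and 3.4(b) give
$$
|q_i\Delta_i|\ \le\ C\kappa\Delta^{3/4}\ \le\ CE^{3/4}
\qquad\text{and}\qquad
q\,|D^2\Delta|\ \le\ CE^{1/2}.
$$
Therefore,
\begin{align*}
-\frac{\partial^2}{\partial x_i^2}\bigl(q(Nx)\Delta\bigr)\ &\ge\ N^2E-CNE^{3/4}-CE^{1/2}\ \ge\ \tfrac12N^2E-CE^{1/2},\\
h_{ii}\ &\ge\ \eta\bigl(N^2\chi_i^+-CN(\chi_i^+)^{1/2}-C\bigr)\ \ge\ \tfrac12N^2\eta\chi_i^+-C\eta,
\end{align*}
where the second line uses $y_i\in J$. So for some constant $C_1$,
\begin{equation*}
\begin{aligned}
V_{ii}\ &\ge\ U_{ii}+\tfrac12N^2(E+\eta\chi_i^+)-C_1(E^{1/2}+\eta),\\
D^2_zV\ &\ge\ D^2_zU-C_1(E^{1/2}+\eta)\,I.
\end{aligned}\tag{3.5}
\end{equation*}
Now fix $\eta$ small enough for the requirements above, and so that $2C_1\eta\le\e_0$. If $E\le\eta^2$ and $m_i\ge\tau$, then (3.5) gives (3.4). Otherwise $E>\eta^2$ or $\chi_i^+=1$, and in both cases $E+\eta\chi_i^+\ge\eta^2$. Then (3.5) gives $V_{ii}\ge\frac12N^2\eta^2-C$, which implies (3.3) for a large $N$ independent of the point.\fin

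\noindent{\bf Proof of Proposition 3.2.}
Choose $\nu$ with $o_\nu(U)\ge o(U)/m$, and apply Lemmas 3.4 and 3.5. By (3.1), (3.2) and Lemma 3.4(d),
$$
o_\nu(V)\ \le\ \left(1-\tfrac13q_0\right)o_\nu(U)+3\delta
\qquad\text{and}\qquad
o_\ell(V)\ \le\ o_\ell(U)+3\delta\quad\text{for all }\ell .
$$
Also $|V-U|\le\frac12o_\nu(U)+3\delta$. For small $\delta$ this proves the proposition, with $\theta=1-q_0/(4m)$.\fin

\Sec{4. Proof of the Main Theorem.}

\noindent{\bf Proof of Theorem 2.6.}
The function $U_0\equiv\gamma(0)|z|^2$ is strict. Repeated use of Proposition 3.2 gives strict functions $U_j$ with
$$
o(U_j)\ \le\ \theta^jo(U_0)\qquad\text{and}\qquad|U_{j+1}-U_j|\ \le\ \theta^jo(U_0).
$$
They converge uniformly on $K$ to a continuous function $u$. For each $x$, the function $U_j(x,\cdot)$ differs from its tangent plane at $z=0$ by at most $o(U_j)$. Hence $u$ is affine in $z$.

Let $A$ be an upper Hessian of $u$. By (2.1) there are matrices $A_j\to A$ such that $A_j\ge D^2U_j$ at some point of $K$. Now (2.2) defines a closed set of matrices which contains the Hessians of $U_j$ on $K$. It is preserved by adding $\cP$, because $\gamma$ is non-increasing. So it contains each $A_j$, and hence $A$.\fin

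Since $u$ is affine in $z$, each of its lower Hessians $B$ satisfies
\begin{equation*}
B_{zz}\ \le\ 0. \tag{4.1}
\end{equation*}
The dilations $u\mapsto r^2u(\cdot/r)$ do not change the set of upper or of lower Hessians. So we may assume that $u$ is defined near the closure of any given bounded domain. Example 1.2 follows at once from (2.2) and (4.1), with $m=1$ and $\gamma(t)=1/(1+t^+)$.

\medskip\noindent{\bf Proof of Theorem 2.5(a).}
Let $x_1,x_2,x_3$ be the real parts of the first three coordinates of $\KK^n$, and let $z$ consist of all the other real coordinates. Apply Theorem 2.6 with
$$
\gamma(t)\ \equiv\ \max\{1,t/4\}^{-1/n}.
$$
Recall that the hermitian part $A_\KK$ is the quadratic form obtained by averaging $A$ over multiplication by the $d=\dim_\R\KK$ standard units of $\KK$.

Let $A$ be an upper Hessian, put $t\equiv\max_{i\le3}A_{ii}$, and let $\lambda_1\le\cdots\le\lambda_n$ be the eigenvalues of $A_\KK$. The subspace $\{0\}\times\KK^{n-3}$ lies in the $z$-space, so on it $A_\KK\ge\gamma(t)I$. By the min-max principle, $\lambda_4\ge\gamma(t)>0$. The imaginary multiples of $e_1,e_2,e_3$ also lie in the $z$-space, where $A$ is positive. Hence $A_\KK(e_i,e_i)\ge A_{ii}/d$, and so $t\le4\lambda_n$. For $k\ge4$ this gives $\lambda_k\ge\max\{1,\lambda_n\}^{-1/n}$. In particular $\lambda_n\ge1$, and therefore
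$$
A\in\bL_k\qquad\text{and}\qquad\detk(A)\ \ge\ \lambda_k^{\,n-k}\lambda_n\ \ge\ \lambda_n^{\,k/n}\ \ge\ 1.
$$

If $B$ is a lower Hessian, then $B_\KK\le0$ on $\{0\}\times\KK^{n-3}$ by (4.1). So $\lambda_k(B_\KK)\le0$ for $k\le n-3$, that is, $B\notin\Int\bL_k$. Both conditions in Definition 2.3 now hold whenever $0\le\psi\le1$.\fin

\noindent{\bf Proof of Theorem 2.5(b).}
Take $m=n-3$ and any $\gamma$ as in Theorem 2.6. The upper and lower Hessians of $u$ lie, respectively, in the disjoint closed sets
$$
H\ \equiv\ \Bigl\{A_{nn}\ge\gamma\bigl(\max_{i\le3}A_{ii}\bigr)\Bigr\}\qquad\text{and}\qquad G\ \equiv\ \{A_{nn}\le0\}.
$$
Proposition A.1 provides a regular operator with $f\ge1$ on $H$ and $f\le-1$ on $G$. For $n\ge7$ the min-max principle allows us to use instead the ${\rm O}(n)$-invariant sets $H\equiv\{\lambda_4\ge\gamma(\lambda_n)\}$ and $G\equiv\{\lambda_4\le0\}$.\fin

\Sec{5. Examples Which Are Almost $C^{1,1}$.}

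Theorem 2.7 will be deduced from the following.

\St{THEOREM 5.1}
{\sl There are a function $w\in C^{1,\omega}(\T^3)$ and lower semi-continuous functions $\alpha^\pm:\T^3\to[-1,\infty]$ with
$$
\max\{\alpha^+,\alpha^-\}\ \equiv\ \infty,
$$
such that the upper Hessians $A$ and lower Hessians $B$ of $w$ at any point $x$ satisfy}
\begin{equation*}
\lambda_3(A)\ \ge\ \alpha^+(x)\qquad\text{and}\qquad-\lambda_1(B)\ \ge\ \alpha^-(x). \tag{5.1}
\end{equation*}

It is convenient to replace the extreme eigenvalues by
$$
\mu^+(A)\ \equiv\ \max_X A(X,X)\qquad\text{and}\qquad\mu^-(A)\ \equiv\ \max_Y\,\{-A(Y,Y)\},
$$
where $X$ runs over the unit vectors in ${\rm span}(e_1,e_2)$, and $Y$ over the unit vectors in ${\rm span}(e_1,e_3)$. Thus $\mu^+\le\lambda_3$ and $\mu^-\le-\lambda_1$. The inductive step makes one of these two quantities large at each point, and loses almost nothing in either.

\St{Proposition 5.2}
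{\sl Given $w\in C^\infty(\T^3)$, $R>0$ and $0<\delta<1$, there is a constant $M$ with the following property. For arbitrarily small $r>0$ there exists $\phi\in C^\infty(\T^3)$ such that $|D^j\phi|\le Mr^{2-j}$ for $j=0,1,2$, and}
$$
\mu^\pm(D^2w+D^2\phi)\ \ge\ \mu^\pm(D^2w)-\delta,
\qquad
\max_\pm\mu^\pm(D^2w+D^2\phi)\ \ge\ R.
$$

\pf
Set $\eta\equiv\delta/5$ and $K_0\equiv\max|D^2w|$. Choose finite sets $\mathcal X$ and $\mathcal Y$ of unit vectors in the two planes above, none on a coordinate axis, which compute $\mu^+(A)$ and $\mu^-(A)$ to within $\eta$ whenever $|A|\le K_0$. Let $c\in(0,1)$ be a lower bound for $|X_1|,|X_2|,|Y_1|,|Y_3|$ on these sets, and fix an integer $L>2+2/c$. We first work at unit scale.

\smallskip\noindent
{\bf Step 1 (Cells).}
A {\sl labelling} assigns to each $(k,i,j)\in\Z^3$ a vector $Y\in\mathcal Y$ if $k$ is even, and a vector $X\in\mathcal X$ if $k$ is odd. Accordingly, set
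$$
\ell_{kij}\ \equiv\ x_1-kL-\frac{Y_1}{Y_3}(x_3-j)
\qquad\text{or}\qquad
\ell_{kij}\ \equiv\ x_1-kL-\frac{X_1}{X_2}(x_2-i).
$$
On the column $\R\times[i,i+1]\times[j,j+1]$ we have $\ell_{kij}-\ell_{k+1,ij}>2$. The {\sl floors} $\{\ell_{kij}=0\}$ divide the column into compact convex {\sl cells} $\{\ell_{kij}\ge0\ge\ell_{k+1,ij}\}$. Each cell is bounded by one even and one odd floor, and so it inherits a pair $(X,Y)$. For this pair,
\begin{equation*}
\begin{aligned}
d\ell(X)&=X_1,&\ d\ell(Y)&=0&&\text{for the even floor},\\
d\ell(X)&=0,&\ d\ell(Y)&=Y_1&&\text{for the odd floor}.
\end{aligned}\tag{5.2}
\end{equation*}
Up to translation a cell is determined by $X$, $Y$ and the parity of $k$. So there are only finitely many types of cell.

For each labelling we shall construct $\Phi\in C^\infty(\R^3)$, with $C^2$-norm bounded independently of the labelling, such that on each cell
\begin{equation*}
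\Phi_{XX}\ \ge\ -3\eta\qquad\text{and}\qquad\Phi_{YY}\ \le\ 3\eta, \tag{5.3}
\end{equation*}
\begin{equation*}
\max_\pm\mu^\pm(A+D^2\Phi)\ \ge\ R\qquad\text{whenever } |A|\le K_0. \tag{5.4}
\end{equation*}

\smallskip\noindent
{\bf Step 2 (Near the Faces).}
Set $T\equiv(R+K_0+1)/c^2$. There is a smooth function $b$, supported in $(-\frac12,\frac12)$, with
$$
|b|,\ |b'|\ \le\ \eta,\qquad b''\ \ge\ -\eta,\qquad b''\ \ge\ T\ \text{ on some interval }[-\sigma,\sigma].
$$
(For $b''$ take a tall narrow even bump minus a low wide even bump with the same small integral.) Choose $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\sigma,1-\sigma]$. Let $\tilde b$ and $\tilde\sigma$ be as $b$ and $\sigma$, with $\eta$ replaced by a smaller number $\tilde\eta$. Define
\begin{align*}
W\ &\equiv\ \sum_ib(x_2-i)-\sum_jb(x_3-j),\\
F\ &\equiv\ \sum_{k,i,j}(-1)^k\zeta(x_2-i)\,\zeta(x_3-j)\,\tilde b(\ell_{kij}).
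\end{align*}
Since $X_3=Y_2=0$, we have $W_{XX}=X_2^2\sum b''(x_2-i)$ and $-W_{YY}=Y_3^2\sum b''(x_3-j)$. At a point of a cell at most one term of $F$ contributes. It belongs to one of the two floors of that cell, and its Hessian is
$$
(-1)^k\zeta(x_2-i)\,\zeta(x_3-j)\,\tilde b''(\ell)\,d\ell\otimes d\ell+O(\tilde\eta),
$$
with a constant depending only on $\zeta$ and $c$. Taking $\tilde\eta$ small and using (5.2), we get
\begin{equation*}
(W+F)_{XX}\ \ge\ -2\eta\qquad\text{and}\qquad-(W+F)_{YY}\ \ge\ -2\eta \tag{5.5}
\end{equation*}
on each cell. Define the {\sl core} of the cell by
$$
x_2-i,\ x_3-j\ \in\ [\sigma,1-\sigma],\qquad\ell_{kij}\ \ge\ \tilde\sigma,\qquad\ell_{k+1,ij}\ \le\ -\tilde\sigma .
$$
It is a compact subset of the interior. At each point of the cell outside the core, the same formulas show that one of the two quantities in (5.5) is at least $c^2T-2\eta$.

\smallskip\noindent
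{\bf Step 3 (On the Core).}
For each type of cell fix a smooth function $\chi$, compactly supported in the interior and equal to $1$ near the core. On each cell set
$$
V\equiv\e\,\chi\,e^{x_2-i}\cos N\vartheta,
\qquad
\vartheta\equiv x_1-kL-\frac{X_1}{X_2}(x_2-i)-\frac{Y_1}{Y_3}(x_3-j),
$$
and let $\Phi\equiv W+F+V$. Since $d\vartheta(X)=d\vartheta(Y)=0$, we can fix $\e>0$ so that $|V_{XX}|,|V_{YY}|\le\eta$ for all $N$. This gives (5.3), and it gives (5.4) outside the cores.

On a core we have $V_{11}=-\e N^2e^{x_2-i}\cos N\vartheta$ and $V_{1X}=-\e NX_2e^{x_2-i}\sin N\vartheta$. Hence, for $N\ge1$,
\begin{equation*}
|V_{11}|+|V_{1X}|\ \ge\ c\,\e N. \tag{5.6}
\end{equation*}
Suppose that $B\equiv A+D^2\Phi$ violates (5.4) at a point of the core. Since $e_1$ lies in both planes, $|B_{11}|<R$. The form $RI-B$ is positive on ${\rm span}(e_1,e_2)$, so the Schwarz inequality and (5.3) give
$$
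|RX_1-B(e_1,X)|^2\ \le\ (R-B_{11})(R-B(X,X))\ \le\ 2R(R+K_0+1).
$$
Thus $B_{11}$ and $B(e_1,X)$ are bounded independently of $N$, and so is $A+D^2(W+F)$. This contradicts (5.6) once $N$ is large. Fix such an $N$. None of our choices depends on the labelling.

\smallskip\noindent
{\bf Step 4 (Rescaling).}
Let $1/r$ be a large multiple of $2L$. Label $(k,i,j)$ by a vector which computes $\mu^-$ (for $k$ even) or $\mu^+$ (for $k$ odd) to within $\eta$ for the matrix $D^2w(rkL,ri,rj)$, and make these choices periodically. Then $\phi(x)\equiv r^2\Phi(x/r)$ is a function on $\T^3$ with the required bounds. If $r$ is small, then throughout each rescaled cell
$$
w_{XX}\ \ge\ \mu^+(D^2w)-2\eta\qquad\text{and}\qquad-w_{YY}\ \ge\ \mu^-(D^2w)-2\eta .
$$
The proposition now follows from (5.3) and (5.4).\fin

\noindent{\bf Proof of Theorem 5.1.}
Start with $w_0=0$ and let $w_k\equiv w_{k-1}+\phi_k$, where $\phi_k$ comes from Proposition 5.2 with $R=k$ and $\delta=2^{-k}$. We have
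$$
|D\phi_k(x)-D\phi_k(x')|\ \le\ M\min\{|x-x'|,2r\}.
$$
Since $M$ does not depend on $r$, we can take $r$ so small that $\|\phi_k\|_{C^1}\le2^{-k}$ and $Mt\le2^{-k}\omega(t)$ for $0<t\le2r$. The right hand side is then at most $2^{-k}\omega(|x-x'|)$. So $w_k$ converges in $C^1$ to a function $w\in C^{1,\omega}$.

The continuous functions $\alpha_k^\pm\equiv\mu^\pm(D^2w_k)-2^{-k}$ increase with $k$, starting from $-1$, and $\max_\pm\alpha^\pm_k\ge k-1$. Let $\alpha^\pm$ be their limits. If $A$ is an upper Hessian of $w$ at $x$, take $x_j$ and $A_j$ from (2.1). For large $j\ge k$,
$$
\lambda_3(A_j)\ \ge\ \mu^+(D^2w_j(x_j))\ \ge\ \alpha_k^+(x_j).
$$
Letting $j\to\infty$, and then $k\to\infty$, gives the first half of (5.1). The second half is proved in the same way.\fin

\noindent{\bf Proof of Theorem 2.7.}
The two inequalities in (5.1) define closed subsets of $\T^3\times\Sym(\R^3)$. They are non-empty because $w$ has upper and lower Hessians, and disjoint because $\max\{\alpha^+,\alpha^-\}\equiv\infty$. Proposition A.1 now gives Part (a).

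For Part (b) we use a second-order version of the lifting of Tran and Yu [15, Lemma 2.1], in which extra variables record the point $x$. Since $m\equiv n-3\ge3$, there is an injective linear map $S$ from $\R^3$ to the trace-free matrices in $\Sym(\R^m)$. Set
$$
u(x,z)\ \equiv\ w(x)+\tfrac12\langle S(x)z,z\rangle .
$$
The second term is linear in $x$. Restricting test functions to the two factors shows that the upper and lower Hessians of $u$ lie, respectively, in
\begin{align*}
H\ &\equiv\ \{A:\ A_{zz}\ge S(x)\ \text{ and }\ \lambda_3(A_{xx})\ge\alpha^+(x)\ \text{ for some }x\in\R^3\},\\
G\ &\equiv\ \{A:\ A_{zz}\le S(x)\ \text{ and }\ -\lambda_1(A_{xx})\ge\alpha^-(x)\ \text{ for some }x\in\R^3\}.
\end{align*}
A one-sided bound on the trace-free matrix $S(x)$ gives a bound on $x$. Together with the lower semi-continuity of $\alpha^\pm$, this shows that $H$ and $G$ are closed. If $A\in H\cap G$, with corresponding points $x$ and $x'$, then $S(x)\le S(x')$. Taking traces gives $x=x'$, and then $\alpha^+(x)$ and $\alpha^-(x)$ are both finite, which is impossible. So Proposition A.1 applies again.\fin

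\Sec{6. Single-Valuedness in the Plane.}

For $u\in C(\Omega)$, let $H(u)$ be the closure in $\Omega\times\Sym(\R^n)$ of the set of pairs $(x,A)$ with $A$ an upper Hessian of $u$ at $x$. Define $G(u)$ in the same way from the lower Hessians. We call $u$ {\sl twice differentiable} at $x$ if it has a second order Taylor expansion there. In that case $(x,D^2u(x))\in H(u)\cap G(u)$. The first lemma holds in all dimensions.

\St{Lemma 6.1}
{\sl If $u$ solves $f(D^2u)=\psi$ for two admissible functions $\psi_1,\psi_2$, and $(x,A)\in H(u)\cap G(u)$, then $\psi_1(x)=\psi_2(x)$. The same is true with variable coefficients.}

\pf
Suppose $\psi_1(x)<\psi_2(x)$. Since $(x,A)\in H(u)$, we have $A\in\bF$ and $f(A)\ge\psi_2(x)$. If $\partial\bF\ne\emptyset$, then $c_0=\min f$, because each element of $\bF$ has the form $A_0+tI$ with $A_0\in\partial\bF$ and $t\ge0$. Then $f(A)>\psi_1(x)\ge c_0$. So in all cases $A\in\Int\bF$. Now $(x,A)\in G(u)$ gives $f(A)\le\psi_1(x)$, a contradiction.\fin

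Theorem 2.8 will follow from the next result.

\St{Proposition 6.2}
{\sl Let $u$ be continuous near the closed disk $D\equiv\overline{B_3}\subset\R^2$. Suppose that
\begin{equation*}
\lambda_2(A)\ \ge\ 1\qquad\text{and}\qquad\lambda_1(B)\ \le\ -1 \tag{6.1}
\end{equation*}
for all its upper Hessians $A$ and lower Hessians $B$. Then $u$ is twice differentiable almost everywhere in $B_1$.}

\medskip
For such a $u$, call $x_0\in B_2$ a {\bf $p$-saddle} if $u-\varphi$ has a local maximum at $x_0$ for some $C^2$ function $\varphi$ with $D\varphi(x_0)=p$ and $\lambda_1(D^2\varphi(x_0))<-1$.

\St{Lemma 6.3}
{\sl There is a constant $C$, depending on $u$, such that the number of $p$-saddles is at most $C$ for every $p$, and is zero for $|p|>C$.}

\pf
Let $x_0$ be a $p$-saddle. Set $v\equiv u-\langle p,x\rangle$ and
$$
h^\pm\ \equiv\ v-v(x_0)\mp\tfrac14|x-x_0|^2,\qquad O^\pm\ \equiv\ \{x\in D:\pm h^\pm(x)>0\}.
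$$
The sets $O^\pm$ are disjoint, relatively open, and do not contain $x_0$. By (6.1), $h^+$ has no interior local maximum and $h^-$ has no interior local minimum. So every component of $O^\pm$ meets $\partial D$.

\smallskip\noindent
{\bf Step 1 (Two Crossing Paths).}
There are orthonormal coordinates $(s,t)$ centered at $x_0$, and constants $a,\rho>0$, with
$$
v-v(x_0)\ \le\ -\tfrac12s^2+at^2\qquad\text{for }|x-x_0|\le\rho .
$$
Thus the punctured $s$-axis lies in $O^-$ near $x_0$. Continuing its two ends in $O^-$ gives a polygonal path $\Gamma^-\subset O^-\cup\{x_0\}$, with endpoints on $\partial D$, which passes once through $x_0$ and coincides with the $s$-axis near it.

We claim that $O^+$ contains points with $t>0$ arbitrarily close to $x_0$. If not, we may shrink $\rho$ so that $h^+\le0$ on the half-disk $t\ge0$, while $h^+\le at^2$ on the other half. For $0<\tau<\rho/8$ the function
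$$
h^++\tau t-\tfrac18|x-x_0|^2
$$
is then negative on the boundary of $\{|x-x_0|\le\rho,\ t\ge-\tau/a\}$, and it vanishes at $x_0$. At an interior maximum point $\frac34I$ is an upper Hessian of $u$, contrary to (6.1). The same argument applies for $t<0$.

Join $x_0$ by segments to two such points, one on each side, and continue from them in $O^+$ to $\partial D$. Given $\e>0$, if the two points are close enough to $x_0$, we obtain a polygonal path $\Gamma^+_\e$ on which $h^+\ge-\e$, and which meets $\Gamma^-$ only at $x_0$, where it crosses it. The mod 2 intersection number of the two paths is $1$, so their four endpoints alternate on $\partial D$. Since $|x-x_0|\ge1$ on $\partial D$,
\begin{equation*}
v(\xi)-v(\xi')\ >\ \tfrac12\qquad\text{for all endpoints $\xi$ of $\Gamma^+_\e$ and $\xi'$ of $\Gamma^-$}. \tag{6.2}
\end{equation*}

\smallskip\noindent
{\bf Step 2 (The Bound on $p$).}
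Assume $p\ne0$ and put $\ell\equiv-\langle p,x\rangle$. Cut $\partial D$ open at the minimum point of $\ell$. On the resulting interval $\ell$ first increases and then decreases, and some endpoint $\xi'$ of $\Gamma^-$ lies between the two endpoints of $\Gamma^+_\e$. So one endpoint $\xi$ of $\Gamma^+_\e$ lies on the same monotone half-circle as $\xi'$ and has $\ell(\xi)\le\ell(\xi')$. By (6.2),
$$
u(\xi)-u(\xi')\ >\ \tfrac12+|\langle p,\xi-\xi'\rangle| .
$$
In particular $|\langle p,\xi-\xi'\rangle|\le\osc_Du$, which on such a half-circle forces $|\xi-\xi'|\le C|p|^{-1/2}$. Since $u(\xi)-u(\xi')>\frac12$ and $u$ is uniformly continuous, $|p|$ is bounded.

\smallskip\noindent
{\bf Step 3 (Counting).}
Partition $\partial D$ into finitely many arcs on which $\osc v<\frac12$ for all $p$ in this bounded range. By (6.2) and alternation, the four endpoints lie in four different arcs. Along a sequence $\e\to0$ these arcs do not depend on $\e$. Call the pair of arcs for $\Gamma^+_\e$, together with the pair for $\Gamma^-$, the {\sl type} of $x_0$.

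Suppose two $p$-saddles $x_0$ and $x_1$ have the same type. Then the path $\Gamma^+_\e$ for $x_0$ and the path $\Gamma^-$ for $x_1$ have alternating endpoints, so they meet at some point $y$. There
$$
v(x_0)+\tfrac14|y-x_0|^2-\e\ \le\ v(y)\ \le\ v(x_1)-\tfrac14|y-x_1|^2 .
$$
Letting $\e\to0$ gives $v(x_1)-v(x_0)\ge\frac18|x_1-x_0|^2$. By symmetry $x_0=x_1$. So the number of $p$-saddles is at most the number of types.\fin

\noindent{\bf Proof of Proposition 6.2.}
Consider the sup-convolution
$$
u^R(y)\ \equiv\ \max_{x\in D}\left\{u(x)-\tfrac R2|x-y|^2\right\}.
$$
For $y\in B_1$ the maximum is attained within distance $d_R\equiv(2\osc_Du/R)^{1/2}$ of $y$. Take $R$ so large that $d_R<1$. The function $\Psi\equiv\frac1Ru^R+\frac12|y|^2$ is convex. By Alexandrov's Theorem (see [1]) there is a set $E\subset B_1$ of full measure at whose points $\Psi$ is twice differentiable, and $D\Psi|_E$ is differentiable with derivative $D^2\Psi$. Then $E$ is a countable union of measurable sets on which $D\Psi$ is Lipschitz, so the area formula [8, 3.2.5] can be used on $E$.

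For $y\in E$ put $p(y)\equiv Du^R(y)$. The maximum point is $x(y)\equiv y+p(y)/R=D\Psi(y)$, and
$$
u(x(y)+\xi)-u(x(y))\ \le\ u^R(y+\xi)-u^R(y)\qquad\text{for small }\xi .
$$
Hence the eigenvalues $-R\le\nu_1\le\nu_2$ of $D^2u^R(y)$ satisfy $\nu_2\ge1$, and $x(y)$ is a $p(y)$-saddle when $y$ lies in $E'\equiv\{y\in E:\nu_1<-1\}$. Since $x(y)$ and $p(y)$ determine $y$, Lemma 6.3 gives
$$
\int_{E'}|\nu_1|\ \le\ \int_{E'}|\det Dp|\ =\ \int_{\R^2}\#\{y\in E':p(y)=p\}\,dp\ \le\ C,
$$
with $C$ independent of $R$. The gradient of a convex function is injective on the set where its Hessian is positive definite. Therefore,
$$
|x(E)|\ \ge\ \int_E\Bigl(1+\frac{\nu_1}R\Bigr)\Bigl(1+\frac{\nu_2}R\Bigr)\ \ge\ \int_E\Bigl(1+\frac{\nu_1}R\Bigr)\ \ge\ |B_1|-\frac{C'}R .
$$
As $x(E)\subset B_{1+d_R}$, it follows that $|B_1\setminus x(E)|\to0$ as $R\to\infty$.

The semi-concave function $\overline u(x)\equiv\inf_{y\in B_1}\{u^R(y)+\frac R2|x-y|^2\}$ satisfies $\overline u\ge u$ on $D$, with equality on $x(E)$. The same argument for $-u$ gives a semi-convex function $\underline u\le u$. The two agree on $B_1$ outside a set whose measure tends to $0$. Almost every point of $\{\underline u=\overline u\}$ is a point of density at which both functions are twice differentiable. At such a point their Taylor polynomials coincide, and so $u$ is twice differentiable there.\fin

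\noindent{\bf Proof of Theorem 2.8.}
By Lemma 6.1 it suffices to show that $H(u)\cap G(u)\ne\emptyset$ for every continuous function $u$ on a disk $\Omega\subset\R^2$. (The case $n=1$ follows by adding a dummy variable.) Suppose these two non-empty closed sets are disjoint. Since $\Omega\times\Sym(\R^2)$ is connected, some pair $(x_0,A_0)$ lies in neither. So there exists $\e>0$ such that, at all points near $x_0$, the matrix $A_0+\e I$ is not an upper Hessian and $A_0-\e I$ is not a lower Hessian.

The upper Hessians at a point are stable under adding $\cP$, and the lower Hessians under subtracting it. Hence near $x_0$ all upper Hessians $A$ and lower Hessians $B$ satisfy
$$
\lambda_2(A-A_0)\ >\ \e\qquad\text{and}\qquad\lambda_1(B-A_0)\ <\ -\e .
$$
After subtracting $\frac12\langle A_0x,x\rangle$ and rescaling, this is (6.1). By Proposition 6.2, $u$ is twice differentiable at some point, and so $H(u)\cap G(u)\ne\emptyset$ after all.\fin

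\Sec{7. Applications and Historical Remarks.}

For first order operators $H(Du)$, single-valuedness was proved in dimension one, and for convex or uniformly continuous $H$, by Evans [7] and Frankowska [9]. Newcomb and Su [13] treated weakly coercive $H$. Tran and Yu [15] then found counterexamples, in dimension four with constant coefficients and in dimension two with variable coefficients. They build a function of two variables whose upper and lower 1-jets form disjoint closed sets, lift it by adding $\langle x,y\rangle$, and take for $H$ a smooth function separating two closed sets. The last part of \S5 follows the same plan. However, Theorem 2.8 shows that their planar function has no second-order analogue. The Main Theorem uses no lifting, and in Part (a) the operator is prescribed in advance.

For second order operators the earlier results known to us are all positive. Solutions of uniformly elliptic equations are twice differentiable almost everywhere by Trudinger [16]. Yu [18] proved single-valuedness for the infinity Laplacian, and for Aronsson operators acting on Lipschitz functions. The case of canonical operators is stated in [11, Prop.\ 8.1].

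The method of adding faster and faster oscillations to a strict subsolution goes back to Nash [12]. Disjoint families of lines in three-space are used for a related purpose in the Mikado flows of Daneri and Sz\'ekelyhidi [6]. Controlling saddle points by counting oscillations on the boundary, as in Lemma 6.3, is a classical idea of Rad\'o [14].

The following criterion is a direct consequence of comparison. We record it because it shows where counterexamples must be sought. Write $\bF(c)\equiv\{A\in\bF:f(A)\ge c\}$.

\St{Proposition 7.1}
{\sl Suppose that for all $c<c'$ in $f(\bF)$ there exists $\e>0$ with $\bF(c')-\e I\subset\bF(c)$. Then $f$ is single-valued.}

\pf
Otherwise some $u$ solves the equation for $\psi_1$ and $\psi_2$ near a closed ball, with center $x_0$, on which $\psi_1<c<c'<\psi_2$. The upper Hessians of $u-\frac\e2|x-x_0|^2$ lie in the subequation $\bF(c)$, and the lower Hessians of $u$ lie outside its interior. By the Subaffine Theorem of [10], the difference of two such functions attains its maximum over the ball on the boundary. This is false for $-\frac\e2|x-x_0|^2$.\fin

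This covers all uniformly continuous operators on $\Sym(\R^n)$, including the special Lagrangian operator $\tr\arctan A$. Because $\gamma$ is arbitrary in Theorem 2.6, the criterion is exact in the following family.

\St{Example 7.2. (A Sharp Dichotomy)}
Let $4\le k\le n-3$, and let $\Phi:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing. Then the tame operator
$$
f(A)\ \equiv\ \lambda_k(A)\,\Phi(\lambda_n(A))\qquad\text{on }\bL_k
$$
{\sl is single-valued if and only if $\Phi$ is bounded.} Indeed, if $\Phi$ is unbounded, take $\gamma(t)=1/\Phi(t^+)$ in Theorem 2.6. As in \S4, the upper Hessians of $u$ lie in $\bF(1)$ and the lower Hessians have $\lambda_k\le0$. If $\Phi$ is bounded, then it is uniformly continuous, and $\lambda_k\ge c'/\sup\Phi$ on $\bF(c')$. So for $c'>0$ the ratio $f(A-\e I)/f(A)$ tends to $1$ uniformly on $\bF(c')$ as $\e\to0$, and Proposition 7.1 applies.

\St{Example 7.3. (The Cauchy Problem)}
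Take $f$ and $w$ from Theorem 2.7(a). For every constant $|c|\le1$, the function $w(x)+ct$ is a viscosity solution of
$$
u_t\ =\ f(x,D^2u)\qquad\text{on }\T^3\times(0,\infty).
$$
This is because each test function has time derivative $c$ at the point of contact, while $f\ge1$ on upper Hessians and $f\le-1$ on lower Hessians. Thus uniqueness fails for a real analytic, strictly parabolic equation on a compact manifold, with initial data in $C^{1,\omega}$. Theorem 2.7(b) gives the same conclusion on $\R^6$ with constant coefficients, for initial data of cubic growth.

\Sec{8. Two Remaining Questions.}

\noindent{\bf Question 1.} Is every constant coefficient operator on $\R^3$ single-valued?

\medskip
This is the only dimension left open by Theorems 2.5 and 2.8. The construction in \S3 does not reach it, since (3.1) needs three variables in addition to $z$. On the other hand, by Theorem 2.7(a) a proof would have to use the fact that the coefficients are constant.

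\medskip\noindent{\bf Question 2.} For $1<k<n$, is the real operator $\detk$ single-valued when $k\le3$ or $k\ge n-2$?

\medskip
The two extreme branches are single-valued. For $k=1$ the solutions are convex, so Alexandrov's Theorem and Lemma 6.1 apply. For $k=n$ one can use Proposition 7.1.

\Sec{Appendix A. Separation by Real Analytic Operators.}

Let $Z$ be either a point or the torus $\T^3$.

\St{Proposition A.1}
{\sl Let $H,G\subset Z\times\Sym(\R^n)$ be disjoint, non-empty closed sets with $H+\cP\subset H$ and $G-\cP\subset G$. Assume that $\lambda_n$ is bounded below on $H$ and that $\lambda_1$ is bounded above on $G$. Then there is a regular operator $f$ on $Z\times\Sym(\R^n)$ with
$$
f\ \ge\ 1\ \text{ on } H\qquad\text{and}\qquad f\ \le\ -1\ \text{ on } G.
$$
If $Z$ is a point and $H$, $G$ are ${\rm O}(n)$-invariant, then $f$ can be taken to be invariant.}

\pf
Let $d_H$ and $d_G$ be the euclidean distances to the two sets. Adding $P\ge0$ to $A$ does not increase $d_H$ and does not decrease $d_G$. So the locally Lipschitz function
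$$
\tau\ \equiv\ \frac{d_G-d_H}{d_G+d_H}
$$
is non-decreasing in $A$. It equals $1$ on $H$ and $-1$ on $G$. The eigenvalue bounds show that $\tau(x,A+tI)\to\pm1$ as $t\to\pm\infty$.

Set $\e(A)\equiv\{6n\pi(1+|A|^2)\}^{-1}$. Mollification preserves monotonicity, so patching sufficiently fine mollifications of $\tau$ with a partition of unity gives a smooth function $\tau_1$ with
$$
|\tau_1-\tau|\ <\ \e\qquad\text{and}\qquad D_A\tau_1\ >\ -\e I .
$$
By Whitney's theorem [17], a smooth function on an open subset of euclidean space can be approximated, together with its first derivatives, by a real analytic function to within any positive continuous error. So we may take $\tau_1$ to be real analytic. (For $Z=\T^3$, first extend radially to $(\R^2\setminus\{0\})^3$.) In the invariant case, average $\tau_1$ over ${\rm O}(n)$.

The derivative of $\tr\arctan A$ is $(I+A^2)^{-1}$. Hence
$$
f_1\ \equiv\ 3\tau_1+\frac1{n\pi}\tr\arctan A
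$$
satisfies $D_Af_1>0$ and $|f_1-3\tau|<1$. Therefore the equation $f_1(x,A-tI)=0$ has a unique root $t=f_2(x,A)$, and this root has the same sign as $f_1(x,A)$. By the implicit function theorem $f_2$ is real analytic with $D_Af_2>0$, and by its definition $f_2(x,A+tI)=f_2(x,A)+t$. The operator $f\equiv f_1+f_2$ has all the required properties.\fin

\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, {\sl A geometrical approach to monotone functions in $\R^n$}, Math. Z. {\bf 230} (1999), 259--316.

\bibitem{BO} A. Bhattacharya and W. J. Ogden, {\sl Nonuniqueness of solutions to the Lagrangian mean curvature equation}, ArXiv:2608.22114.

\bibitem{Br} K. K. Brustad, {\sl Counterexamples to the comparison principle in the special Lagrangian potential equation}, ArXiv:2206.09373.

\bibitem{CP} M. Cirant and K. Payne, {\sl On viscosity solutions to the Dirichlet problem for elliptic branches of inhomogeneous fully nonlinear equations}, Publ. Mat. {\bf 61} (2017), 529--575.

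\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, {\sl User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) {\bf 27} (1992), 1--67.

\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi, Jr., {\sl Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. {\bf 224} (2017), 471--514.

\bibitem{Ev} L. C. Evans, {\sl Some min-max methods for the Hamilton-Jacobi equation}, Indiana Univ. Math. J. {\bf 33} (1984), 31--50.

\bibitem{Fe} H. Federer, {\sl Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{Fr} H. Frankowska, {\sl On the single-valuedness of Hamilton-Jacobi operators}, Nonlinear Anal. {\bf 10} (1986), 1477--1483.

\bibitem{HL1} F. R. Harvey and H. B. Lawson, Jr., {\sl Dirichlet duality and the non-linear Dirichlet problem}, Comm. Pure Appl. Math. {\bf 62} (2009), 396--443.

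\bibitem{HL2} \bysame, {\sl The inhomogeneous Dirichlet problem for natural operators on manifolds}, ArXiv:1805.11121.

\bibitem{Na} J. Nash, {\sl $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{NS} R. T. Newcomb II and J. Su, {\sl Single valuedness from weakly coercive Hamiltonians}, Proc. Amer. Math. Soc. {\bf 124} (1996), 1411--1415.

\bibitem{Ra} T. Rad\'o, {\sl On the Problem of Plateau}, Springer, Berlin, 1933.

\bibitem{TY} H. V. Tran and Y. Yu, {\sl Pathological viscosity solutions of Hamilton-Jacobi equations}, ArXiv:2610.05736.

\bibitem{Tr} N. S. Trudinger, {\sl On the twice differentiability of viscosity solutions of nonlinear elliptic equations}, Bull. Austral. Math. Soc. {\bf 39} (1989), 443--447.

\bibitem{Wh} H. Whitney, {\sl Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. {\bf 36} (1934), 63--89.

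\bibitem{Yu} Y. Yu, {\sl Uniqueness of values of Aronsson operators and running costs in ``tug-of-war'' games}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 1299--1308. ArXiv:0906.0627.

\end{thebibliography}

\end{document}
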